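# Preparing symmetry-protected topological order in constant depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the spin-1/2 bond-alternating Heisenberg chain have been compiled into shallow brickwork circuits at 100 sites, but the depth of such circuits must grow with system size and accuracy. Here we prove that mid-circuit measurement and feedforward remove this growth for every gapped spin chain whose ground state is periodic in the bulk. For any $\gamma>0$, the $N$-site state is prepared to inverse-polynomial infidelity, without post-selection, at a depth that depends only on $\gamma$. Nearest-neighbour gates on a strip of width $(\log N)^{1+\gamma}$ suffice. With unrestricted connectivity the circuit needs only $N(\log N)^\gamma$ gates, asymptotically fewer than a brickwork circuit. We also show that width $\Omega(\sqrt{\log N})$ is necessary in general. The results are analytical and asymptotic.

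---

Studying a symmetry-protected topological (SPT) phase on a quantum computer begins with preparing its ground state, and coherence times make depth the main constraint. Pennington *et al.* [1] used approximate quantum compiling to obtain circuits of CNOT depth 18–39 for four 100-site ground states of the bond-alternating Heisenberg chain (BAHC), with fidelities of 97.9–99.0%. Variational compilation has since reached 300 sites for other models [2]. However, a non-zero correlation length forces brickwork circuits to have depth $\Omega(\log N)$, and hence $\Omega(N\log N)$ gates [2, 3].

Adaptive circuits can evade this bound, and Ref. [1] suggests them as a next step. They prepare special families of matrix product states (MPSs) in constant depth [4, 5]. For normal MPSs of bond dimension $\chi$ they achieve depth $\tilde O(\chi^2\log\log N+\chi^4)$ [3, 6]. Neither result gives constant depth for a generic ground state, whose bond dimension must itself grow with the required accuracy. Very recently, every $n$-qubit unitary was shown to have a constant-depth implementation with $2^{O(n)}$ ancillas [7, 8]. A gapped ground state is approximated by two layers of gates on $O(\log N)$ sites [3, 9], so this does give constant depth, at a cost per site that is polynomial in $N$.

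In this work we reduce that cost exponentially. It becomes nearly logarithmic in $N$ on a planar lattice, and sub-logarithmic with unrestricted connectivity. The construction targets the ground state itself and requires no symmetry or solvability. To our knowledge it is the first constant-depth preparation of general periodic gapped chains with a near-linear number of qubits.

## The bond-alternating Heisenberg chain

On an even number of sites the model is

$$H=\frac14\sum_{i=0}^{N-2}J_i\,(X_iX_{i+1}+Y_iY_{i+1}+Z_iZ_{i+1}),$$

where the couplings alternate between $J_0$ and $J_1$. The even-Haldane phase contains the singlet product at $J_1=0$. The odd-Haldane phase contains the singlet product with two free edge spins at $J_0=0$. Reference [1] treats $J_1/J_0=\frac12,-1,-2$ in the first phase. In the second it treats $J_0/J_1=\frac12$ with total $S^z=1$, a state we select with a weak uniform field, which commutes with $H$.

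We use only two properties. Call a family of $N$-qubit states $\psi$ **regular** if the following hold with constants independent of $N$.

* **(G)** $\psi$ is the unique ground state of an open nearest-neighbour chain with terms of norm at most 1 and gap at least $\Delta>0$.
* **(P)** There is a period $p$ such that $\|\rho_I-\rho_{I'}\|_1\le C|I|e^{-\sqrt d}$ whenever the intervals $I,I'$ are translates by a multiple of $p$ and lie at distance at least $d$ from the ends.

Property (P) holds whenever a smooth, uniformly gapped path of periodic Hamiltonians joins the chain to a decoupled one. Indeed, the spectral flow maps the decoupled ground state to $\psi$. On observables in $I$, this flow agrees with a translation-covariant flow localised away from the ends, up to error $C|I|e^{-c_0d/\log^2d}$ [10].

The BAHC ground states are therefore regular wherever the gap stays open along the path from the singlet product. This is a theorem for small coupling ratios of either sign [11]. At the four points of Ref. [1] it is the content of the accepted numerical phase diagram [12]. We assume it there and do not prove it.

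## Ground state preparation in constant depth

An adaptive circuit consists of layers of one- and two-qubit gates and single-qubit measurements. Later gates may depend on earlier outcomes. As usual, classical processing is not counted in the depth. Ours involves only linear arithmetic modulo small primes.

**Theorem 1.** *For each $\gamma\in(0,1]$ there is a depth $D=O(1/\gamma)$, depending on nothing else, with the following property. Let $\psi$ be regular and let $a>0$. For all sufficiently large $N$, an adaptive circuit of depth $D$ outputs a state $\rho$ with*

$$\langle\psi|\rho|\psi\rangle\ge1-N^{-a}$$

*for every sequence of measurement outcomes. It can be realised in either of two ways:*

1. *with nearest-neighbour gates on a square-lattice strip of width at most $(\log N)^{1+\gamma}$ and length at most $N(\log N)^\gamma$;*
2. *with unrestricted connectivity, using at most $N(\log N)^\gamma$ qubits and gates.*

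The gap and the exponent $a$ affect only how large $N$ must be.

| Method | Depth | Other cost or restriction |
|---|---|---|
| Brickwork compilation [1, 2] | $\Omega(\log N)$ | $\Omega(N\log N)$ gates |
| Fusion measurements [4, 5] | $O(1)$ | special MPSs only |
| Adaptive renormalisation [3, 6] | $\tilde O(\chi^2\log\log N+\chi^4)$ | $\chi$ grows with accuracy |
| Block gates synthesised by [7, 8] | $O(1)$ | $\mathrm{poly}(N)$ qubits per site |
| Theorem 1, planar | $O(1)$ | $(\log N)^{1+2\gamma}$ qubits per site |
| Theorem 1, unrestricted | $O(1)$ | $(\log N)^\gamma$ qubits and gates per site |

The proof has three parts.

First, we write $\psi$ as a sequence of corrections on geometrically growing scales $\ell$. A correction differs from the identity by $e^{-\Omega(\ell)}$, yet the area law lets us specify it by a table with only $e^{O(\ell^{9/10})}$ entries.

Second, each correction receives a flag qubit, which is set with exponentially small amplitude. Because the corrections have low rank, all scales can run simultaneously. Their ordering reduces to a permutation of wires at each site.

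Third, flags are set so rarely that long stretches of the chain can share the same tables, with nearly logarithmic traffic across each bond.

Block-encoded corrections with amplitude amplification [13] were used for fixed MPSs by Murota *et al.* [6], and sharing tables is in the spirit of mass production theorems [14]. The new elements are the small, low-rank multiscale corrections, their simultaneous execution, and the sharing that their smallness allows.

## Signatures of order and the necessary width

The output of Theorem 1 satisfies $\|\rho-|\psi\rangle\langle\psi|\|_1\le2N^{-a/2}$. All three diagnostics of Ref. [1] are therefore reproduced to this accuracy: string order at every length, edge magnetisation, and the spectrum of every reduced density matrix.

The growth of the width cannot be avoided.

**Theorem 2.** *There is a regular family for which every adaptive nearest-neighbour circuit of depth $D$ on a strip of width $w$, with its outputs in order along the strip and infidelity at most $1/N$, has $Dw=\Omega(\sqrt{\log N})$.*

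The example is the bond-alternating XX chain. For regular states as a class, the optimal exponent of $\log N$ in the width thus lies between $1/2$ and $1$.

## Conclusion

Ground states of periodic gapped chains, including the gapped Haldane phases of the BAHC, can be prepared at a depth independent of system size and correlation length. The infidelity vanishes polynomially and the qubit count is nearly linear.

The improvement over Ref. [1] is in scaling. Our constants are very large, and we do not claim a better circuit at $N=100$. We assume noiseless operations and do not analyse the classical cost of computing the tables. Reducing the constants and determining the optimal width remain open.

## Methods

Throughout, $k=\ln N$ and $N$ is large.

### A. Results used

Property (G) has the following consequences, with constants $K,C,\xi$ depending only on $\Delta$.

**(F1)** At any cut, and for $\ell\ge1$, $\psi$ is within $e^{-\ell}$ of a vector of Schmidt rank at most $e^{K\ell^{4/5}}$. This weakens the bound $e^{\tilde O(\ell^{3/4})}$ of Ref. [15].

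**(F2)** If $A$ and $B$ act on opposite sides of an interval of $d$ sites, then $|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C\|A\|\|B\|e^{-d/\xi}$ [16].

We also use four general facts.

**(F3)** If a state is within $\eta$ of Schmidt rank $\chi$ at each of $m$ cuts, it is within $O(\sqrt m\,\eta)$ of a single vector with rank at most $\chi$ at all of them [17].

**(F4)** With fan-out gates, any $m$-qubit unitary has an exact constant-depth circuit on $2^{O(m)}$ qubits [7, 8].

**(F5)** With fan-out gates, the parity and the AND of $m$ bits have exact constant-depth circuits of size $O(m)$ and $O(m\log m)$ respectively [18].

**(F6)** Measurement and feedforward implement a fan-out exactly in constant depth, using a GHZ state along any bounded-degree tree joining its qubits, at cost linear in the tree. Gate teleportation likewise executes a ladder of qudit Clifford gates in constant depth, with a constant number of qudits per step [19].

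### B. Multiscale corrections

Let $\ell_0$ be the least multiple of $2p$ exceeding $\sqrt{\ln k}$, and put $\ell_j=1024^j\ell_0$.

**Lemma 1.** *There are a constant $b>0$ and circuits $W_0,\dots,W_n$, with $\ell_n=O(k)$, such that $W_0^\dagger\cdots W_n^\dagger|0\cdots0\rangle$ is within $N^{-a-1}$ of $\psi$, up to a phase. Writing $\ell=\ell_j$:*

1. *$W_j$ has two layers. Each consists of gates on disjoint intervals, called windows, of $2\ell$ to $4\ell$ sites. Only $O(\ell^2)$ of these gates are distinct.*
2. *Each gate has the form*
$$G=1+\sum_{\alpha=1}^R\sigma_\alpha|u_\alpha\rangle\langle v_\alpha|,\qquad\sigma_\alpha\ge0,\tag{1}$$
*where $u_\alpha,v_\alpha$ are unit MPSs. Both $R$ and their bond dimensions are $e^{O(\ell^{4/5})}$.*
3. *For $j\ge1$, $\sum_\alpha\sigma_\alpha\le e^{-b\ell}$.*

*Proof.* At level $j$, place cuts at $x=2\ell,4\ell,\dots$ with $x\le N-2\ell$. They divide the chain into segments. Put $\chi_j=e^{2K\ell_j^{4/5}}$. We construct $W_j$ inductively with three invariants:

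* (i) $R$ and the bond dimensions are at most $\chi_j^{10}$.
* (ii) Gates farther than $\ell^3$ from the ends repeat with period $2\ell$.
* (iii) In $W_j\cdots W_0\psi$, each segment is in $|0\cdots0\rangle$ except with amplitude $e^{-c\ell}$.

Write $\phi=W_{j-1}\cdots W_0\psi$ and $\chi=\chi_j$. Three properties pass from $\psi$ to $\phi$.

*Rank.* By (i), a gate of level $i$ has operator Schmidt rank at most $\chi_i^{31}$, and at most two such gates cross any cut. Since $1024^{4/5}=256$,

$$e^{K\ell^{4/5}}\prod_{i<j}\chi_i^{62}\le e^{(1+124/255)K\ell^{4/5}}\le\chi .$$

By (F1), $\phi$ is within $e^{-\ell}$ of rank $\chi$ at every cut.

*Clustering.* The earlier levels spread an operator by less than $\ell/100$ sites. By (F2), correlations in $\phi$ across $\ell$ sites are at most $Ce^{-\ell/2\xi}$.

*Periodicity.* By (P) and (ii), reduced states of $\phi$ on at most $10\ell$ sites, farther than $\ell^3/3$ from the ends, agree to within $e^{-\ell}$ under translation by multiples of $2\ell$.

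Below, $\approx$ denotes an error exponentially small in $\ell$, in vector or trace norm. Steps 1–5 start from the three properties above and make a fixed number of estimates. Each estimate adds errors, takes a square root, or multiplies by $e^{O(\ell^{4/5})}$. Hence all errors are at most $e^{-c\ell}$ for a single $c>0$ depending only on $\xi$. These steps do not use (iii) at earlier levels, so $c$ does not deteriorate with $j$.

We repeatedly use an elementary fact. A pure state within trace distance $\eta$ of a product of density matrices has squared overlap at least $1-\eta$ with some product vector, as one sees by diagonalising the factors.

*Step 1: decoupling.* Let $\mathsf L,\mathsf R$ be the two sides of an interval of $\ell$ sites. Project each onto its leading $\chi$ Schmidt vectors. Clustering bounds each of the $\chi^4$ remaining matrix elements, so

$$\|\rho_{\mathsf{LR}}-\rho_{\mathsf L}\otimes\rho_{\mathsf R}\|_1\le O(e^{-\ell})+C\chi^4e^{-\ell/2\xi}.\tag{2}$$

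Since $2^{\ell/2}\ge\chi$, the truncated marginals can be purified in the left and right halves of the interval. Uhlmann's theorem then gives a unitary on the interval that makes $\phi$ approximately a product across its midpoint. This is the usual decoupling argument [9].

*Step 2: a gate that cuts at $x$.* Apply Step 1 to $[x-\ell,x)$ and to $[x,x+\ell)$, and let $V$ be the tensor product of the two unitaries. Then

$$V\phi\approx\omega_L\otimes\mu\otimes\omega_R,$$

where $\mu$ lives between the two midpoints. Let $\mu'$ be the normalised leading Schmidt term of $\mu$ at $x$, with $\lambda=\langle\mu'|\mu\rangle>0$. Let $T$ be the plane rotation taking $\mu$ to $\mu'$, and set $U=V^\dagger TV$. This gate acts on $I=[x-\ell,x+\ell)$, and

$$U\phi\approx\zeta_L\otimes\zeta_R,\qquad\|U-1\|=\sqrt{2-2\lambda}.\tag{3}$$

Here $\lambda\,\zeta_L\otimes\zeta_R$ is the leading Schmidt term at $x$ of $V^\dagger(\omega_L\otimes\mu\otimes\omega_R)\approx\phi$. In particular, $\lambda\ge1/(2\sqrt\chi)$.

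*Step 3: reducing its rank.* By (F3), choose $\tilde\phi\approx\phi$ of rank at most $\chi$ at all cuts of $I$, including its two boundaries. Then $\zeta_L\approx\langle\zeta_R|\tilde\phi\rangle/\lambda$, and similarly for $\zeta_R$. These contractions do not increase ranks. So $U\phi$ also has an approximation of rank at most $\chi$ at all cuts of $I$.

The support on $I$ of either approximation is spanned by at most $\chi^2$ MPSs of bond dimension $\chi$. Let $\Pi$ project onto the sum of the two supports. Its range has dimension at most $2\chi^2$, and every vector in it has bond dimension at most $2\chi^3$. Moreover, $\Pi\phi\approx\phi$ and $\Pi U\phi\approx U\phi$.

On this range take the polar decomposition $A=\Pi U\Pi=G|A|$, and extend the unitary $G$ by the identity. Since $(1-y)^2\le1-y^2$ on $[0,1]$,

$$\|(G-A)\Pi\phi\|\le\|(1-\Pi)U\Pi\phi\|.$$

Hence $G\phi\approx U\phi$. Also,

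$$\|G-1\|\le\|\Pi-|A|\|+\|A-\Pi\|\le2\|U-1\|.\tag{4}$$

The singular value decomposition of $G-1$ has the form (1) and obeys (i). These gates make up the first layer.

*Step 4: reusing the gate.* Choose one cut $x$ farther than $\ell^3/2$ from the ends. We show that a translate of its gate $G$ also works at every other such cut.

Let $V'$ be the unitary of Step 1 on $[x+2\ell,x+3\ell)$, with midpoint $y$. In $GV'\phi$ the interval $[x,y)$ is approximately pure. This property depends only on the reduced state of $[x-\ell,x+3\ell)$, so by periodicity it also holds at the translates.

At a translate, the exterior of $[x,y)$ is therefore approximately pure. Its left and right parts are approximately uncorrelated, by (2) applied to $[x+\ell,x+2\ell)$. The exterior is thus approximately a product vector. Since $V'$ acts to the right of $x$, the translated $G$ alone makes $\phi$ approximately a product at $x$. We use the same gate at all these cuts.

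*Step 5: the second layer.* After the first layer, each segment is approximately decoupled at both ends. Its state is approximately a unit vector $\tau$ of bond dimension at most $9\chi^9$. To obtain $\tau$, truncate $\phi$ on the segment by (F3), apply the two adjacent gates, contract with the two exterior states, and normalise. Each internal cut is crossed by at most one of these gates, whose operator Schmidt rank is at most $1+2\chi^2(2\chi^3)^2\le9\chi^8$.

Choose the phase so that $\langle0\cdots0|\tau\rangle\ge0$, and apply the plane rotation taking $\tau$ to $|0\cdots0\rangle$. This gives (i) and (iii). Property (iii) depends only on a reduced state of $\phi$ on $O(\ell)$ sites, so one rotation serves all bulk segments. This gives (ii), and hence the count of distinct gates.

*Step 6: smallness.* Let $j\ge1$. By (iii) at level $j-1$, any interval of at most $4\ell$ sites of $\phi$ is in $|0\cdots0\rangle$ except with amplitude $\delta=O(e^{-c\ell/1024})$. The exterior of $I$ is then pure up to $O(\delta)$, and is approximately a product by (2). Thus $\lambda\ge1-O(\delta)$.

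By (3) and (4), the first-layer gates are within $O(\sqrt\delta)$ of the identity. It follows that $\|\tau-|0\cdots0\rangle\|=O(\sqrt\delta)$, so the same holds for the second layer. Therefore

$$\sum_\alpha\sigma_\alpha\le\chi^{10}\,O(\sqrt\delta)\le e^{-b\ell},\qquad b=c/3072 .$$

Finally, stop at the first $n$ with $\ell_n\ge(a+2)k/c$. By (iii), the probability that any segment is not all zero is at most $Ne^{-2c\ell_n}\le N^{-2a-3}$. ∎

The inverse gates also satisfy properties 1–3, and from now on $G$ denotes one of them. Note that $n=O(\log k)$.

### C. Encoding one correction

A **lookup** at scale $\ell$ is a diagonal unitary on $O(\ell^{9/10})$ qubits. Conjugated by Hadamards, a lookup can add any function of an address to a register modulo 2. It can also multiply each amplitude by any address-dependent number $e^{i\varphi}\cos\vartheta$. For this it applies phases $e^{i(\varphi\pm\vartheta)}$ to an extra qubit, which is prepared in and projected onto $|+\rangle$.

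All projections in this subsection only specify a block of a unitary. None is physically performed.

**Lemma 2.** *Let $u$ be one of the MPSs in (1), and let $0\le\nu\le e^{-C'\ell^{9/10}}$ for a suitable constant $C'$. There is a constant-depth circuit $P_u$ of elementary gates, fan-outs and lookups on $O(\ell)$ qubits such that*

$$\langle0|_{\rm work}\,P_u\,|0\rangle|0\rangle_{\rm work}=\nu|u\rangle .$$

*Proof.* First let $g$ be any $m$-qubit vector of norm at most 1, with $m\le\ell^{9/10}$. Sort its entries by a permutation $\pi$, so that $|g_{\pi(y)}|\le(y+1)^{-1/2}$ for $y\ge0$. This profile is familiar from embezzling states [20].

Let $B\in[m+1,2m]$ be a power of two. Prepare $h$ uniformly in $\{0,\dots,B-1\}$, apply Hadamards to the lowest $\min(h,m)$ qubits, and project $h$ back onto the uniform state. The control bits for the Hadamards are written and erased by lookups. The resulting vector $z$ has non-negative entries. The term with the least $h$ such that $y<2^h$ gives

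$$z_y\ge\frac1{2m\sqrt{2(y+1)}}\ge\frac{|g_{\pi(y)}|}{3m}.$$

One lookup multiplies entry $y$ by $g_{\pi(y)}/(3mz_y)$. Two more write $\pi(y)$ and erase $y$. This yields $g/(3m)$.

Now split the window into $O(\ell^{1/10})$ chunks of at most $\ell^{9/10}$ sites. In canonical form,

$$u=\sum_\beta\bigotimes_i g_i(\beta_{i-1},\beta_i),\qquad\|g_i(\beta_{i-1},\beta_i)\|\le1 .$$

Prepare each bond index uniformly on $O(\ell^{4/5})$ qubits and copy it to its two chunks. Prepare all the $g_i$ in parallel, with the bond indices included in the addresses. Then uncopy the indices and project them onto the uniform state. The result is $u$ times a known factor of at least

$$\left(e^{-O(\ell^{4/5})}/3\ell\right)^{O(\ell^{1/10})}=e^{-O(\ell^{9/10})}.$$

Scaling down $g_1$ gives any smaller factor. ∎

We include in each address the label $\alpha$, the chunk number, and which of the $O(\ell^2)$ distinct gates is meant. In each round of lookups, every window of a layer then uses the same table.

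For a gate with $j\ge1$, pad $R$ to a power of two and define $\theta$ by $\theta/(1-\theta)=e^{-b\ell/2}$. Give the gate a flag in the state $\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|1\rangle$, a uniform register for $\alpha$, and a fresh register $F$ of the size of its window. Controlled on the flag:

1. apply $P_{u_\alpha}$ to $F$;
2. swap $F$ with the window;
3. apply $P_{v_\alpha}^\dagger$ to $F$, with a separate work register.

In both preparations take $\nu=(R\sigma_\alpha e^{b\ell/2})^{1/2}\le\sqrt R\,e^{-b\ell/4}$, which Lemma 2 allows. Projecting all ancillas onto their initial states leaves the operator

$$(1-\theta)+\theta e^{b\ell/2}\sum_\alpha\sigma_\alpha|u_\alpha\rangle\langle v_\alpha|=(1-\theta)\,G.\tag{5}$$

### D. Running the scales simultaneously

Level 0 has gates on $O(\sqrt{\ln k})$ qubits. We implement it directly by (F4), with $k^{o(1)}$ qubits per site.

Divide the other levels into two batches, according to whether $\ell_j\le(\ln k)^2$. A batch with largest scale $L$ has light cones of radius less than $7L$. Mark bonds $30L$ apart, and postpone every gate that crosses a marked bond or causally follows one that does. This rewrites the batch as two layers of disjoint **blocks**, each a product of $O(L)$ of the original gates on $O(L)$ sites.

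The sum of $\theta$ over a block tends to zero. For the two batches it is, respectively,

$$O\big((\ln k)^2e^{-b\sqrt{\ln k}/2}\big)\quad\text{and}\quad O\big(ke^{-b(\ln k)^2/2}\big).$$

Let $S$ be the ordered product of the circuits of Sec. C in a block, and let $\Omega$ be the initial product state of their ancillas. By (5), $\langle\Omega|S|\Omega\rangle=\prod(1-\theta)\,\mathcal U$, where $\mathcal U$ is the block unitary. Rotating one extra ancilla lowers the prefactor to exactly $1/2$. With $\mathcal R=1-2|\Omega\rangle\langle\Omega|$, oblivious amplitude amplification [13] gives

$$-S\,\mathcal R\,S^\dagger\,\mathcal R\,S\,|\Omega\rangle|\phi\rangle=|\Omega\rangle\,\mathcal U|\phi\rangle\tag{6}$$

for every input $\phi$. The reflection has constant depth by (F5).

The circuit $S$ also has constant depth. Every $P_u$ acts only on the ancillas of its own gate, so all of them can be moved to the start. Similarly, every $P_v^\dagger$ can be moved to the end. What remains at each site is a sequence of at most $2n$ controlled swaps between the data qubit and the corresponding qubits of the $F$ registers.

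If the flagged layers at that site are $i_1<\dots<i_m$, these swaps form the cycle

$$\text{data}\to F_{i_1}\to\dots\to F_{i_m}\to\text{data}.$$

Each entry of this permutation matrix is zero or an AND of flags and negated flags. Compute all entries in parallel. Use Toffoli and parity gates to write the permuted bits into fresh qubits, and erase the originals using the transposed matrix. Then swap the fresh qubits into place and uncompute the entries. This takes constant depth and $\mathrm{poly}(n)=k^{o(1)}$ qubits per site.

We need one more property of (6). Let $\mathcal F$ be any set of flags of one level. At any time during a layer of blocks,

$$\Pr(\text{all flags in }\mathcal F\text{ equal }1)\le(25\theta)^{|\mathcal F|}.\tag{7}$$

To prove this, consider one block, and let $\Pi_{\mathcal F}$ project onto the event. The evolution so far is an isometry $E$ from the block's data to its data and ancillas. Initially $\|\Pi_{\mathcal F}E\|=\|\Pi_{\mathcal F}\Omega\|=\theta^{|\mathcal F|/2}$. Inside $S$ and $S^\dagger$ the flags act only as controls, so this norm is unchanged. Each of the two reflections raises it by at most $2\|\Pi_{\mathcal F}\Omega\|$. It therefore never exceeds $5\theta^{|\mathcal F|/2}$. Operator norms multiply over disjoint blocks, and blocks that miss $\mathcal F$ contribute 1. This proves (7), even for entangled inputs.

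### E. Sharing the tables

It remains to implement the lookups. Assign every qubit to a site. The **load** is the largest number of qubits at a site. The **congestion** is the largest number of gates in one time step that act on both sides of a bond, with a fan-out counted as one gate.

Fix an integer $t$ and consider one round of lookups in one layer at scale $\ell$. Each window holds $O(\ell)$ address bits, divided into registers. Each register includes a copy of the flag, and the table acts trivially when that bit is 0. Let $M=e^{O(\ell^{9/10})}$ be the number of registers per window times the number of table entries.

Set $Q=\lceil(C_1k/\ell)^{1/t}\rceil$, where $C_1$ is a large constant. By Bertrand's postulate there are distinct primes $Q_1,\dots,Q_t\in(Q,2^tQ]$. Their product $q$ satisfies

$$C_1k\le q\ell=O(k).$$

Divide the windows into consecutive **groups** of between $qM$ and $2qM$ windows. This is possible because $qM=N^{o(1)}$.

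**Lemma 3.** *There is an adaptive circuit of depth $O(t)$, load $k^{O(1/t)+o(1)}$ and congestion $k^{1+O(1/t)+o(1)}$ that implements a diagonal unitary with clean ancillas. This unitary equals the required lookups whenever every group has at most $q$ flags set. The constants in the depth and in $O(1/t)$ are absolute.*

*Proof.* For each window, let $r$ be the number of flagged windows before it in its group. Compute $r$ modulo each $Q_i$ with a ladder of modular additions. These are Clifford gates on $Q_i$-level systems, so (F6) runs the ladder, and later its inverse, in constant depth. By (F4), each one- or two-qudit operation costs $Q_i^{O(1)}=k^{O(1/t)}$ qubits.

Each flagged window forms a packet containing copies of its addresses and residues. The other windows form zero packets. We gather the packets by a mixed-radix version of butterfly packing [21].

Put $P_i=Q_1\cdots Q_i$. After stage $i$, the packet of flagged window $y$ occupies the node

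$$\big(\lfloor y/P_i\rfloor;\ r\bmod Q_1,\dots,r\bmod Q_i\big).$$

No two packets collide. If $y\ne y'$ have the same first coordinate, then $0<|r-r'|\le|y-y'|<P_i$, so their residues differ by the Chinese remainder theorem.

Each node has $Q_i$ possible predecessors. It masks each incoming packet by a test of its $i$-th residue and takes the bitwise parity. A stage thus has constant depth, and we place its nodes one per window.

After stage $t$, take the parity over the whole group of the nodes with equal residues. This produces $q$ **lanes**. If at most $q$ flags are set, their values of $r$ are distinct modulo $q$. Each packet then appears in exactly one lane, and the remaining lanes are zero.

Assign each triple of lane, register and table entry to its own window, which is possible because the group has at least $qM$ windows. Fan each lane out to its windows. Each window tests whether the address equals its entry, using $O(\ell^{9/10}\log\ell)=O(\ell)$ qubits by (F5), and applies the tabulated phase if so. Finally, reverse the whole computation except these phases.

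A packet has $O(\ell+\log k)$ bits, and each stage copies it $O(Q)$ times. This gives the load. The wires of a stage stay within $q$ consecutive windows, so they contribute congestion $q\ell Q\,k^{o(1)}$. The gates spanning a whole group number $O(q\ell)=O(k)$. ∎

By (7), the probability that a given group has more than $q$ flags set is at most

$$\binom{2qM}{q}(25\theta)^q\le(50eM\theta)^q\le e^{-b\ell q/4}\le N^{-bC_1/4}.$$

The middle step uses $M=e^{O(\ell^{9/10})}$ and $\theta\le e^{-b\ell/2}$.

The full circuit has $O(1)$ rounds of lookups, each involving at most $N^2$ groups over all layers. Choose $C_1$ so that the overflow probability in a round is at most $N^{-2a-2}$. Replacing an ideal round by Lemma 3 then changes the ideal state at that time by at most $2N^{-a-1}$ in norm. These errors add.

### F. Proof of Theorem 1

By Lemma 1, Eq. (6) and Sec. E, the final state is within $O(N^{-a-1})$ of $\psi$ tensored with a fixed ancilla state. The infidelity is therefore below $N^{-a}$ for large $N$. Measurements occur only inside exact primitives, so the output does not depend on their outcomes.

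The depth is $O(t)$ with an absolute constant. Running $O(\log k)$ layers in parallel changes the load and congestion by a factor $k^{o(1)}$. A reflection acts on $Lk^{o(1)}$ qubits spread over order $L$ sites, where $L=O(k)$. Taking $t$ to be a sufficiently large multiple of $1/\gamma$ therefore gives

$$\text{load } s\le k^{\gamma/2},\qquad\text{congestion }\kappa\le k^{1+\gamma/2}.$$

With unrestricted connectivity, (F6) replaces each fan-out at linear cost. This leaves $O(Ns)$ qubits and gates, proving part 2.

For part 1, place the qubits along one edge of the strip in order of their sites, at constant spacing. In a given time step each gate spans an interval, and at most $2\kappa+s$ of these intervals contain any point. They can therefore be assigned to $2\kappa+s$ horizontal tracks without overlap. Join each qubit to the track of its gate by a vertical wire.

Every gate now has its own tree, and crossings require only swaps within tiles of constant size. Fan-outs are performed along these trees by (F6), and two-qubit gates by teleportation. Each time step takes constant depth. The strip has width $O(\kappa+s)\le k^{1+\gamma}$ and length $O(Ns)\le Nk^\gamma$. ∎

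### G. Proof of Theorem 2

Drop the $ZZ$ terms from $H$ and take $J_0=1$, $J_1=1/2$. The Jordan–Wigner transformation gives a dimerised hopping chain. For $0\le J_1\le1/2$, its single-particle energies have modulus at least $(1-J_1)/2$. The path to $J_1=0$ is therefore gapped, and the ground states are regular.

The half-chain density matrix is unitarily equivalent to $\bigotimes_i\mathrm{diag}(f_i,1-f_i)$. The numbers $s_i=\sqrt{f_i(1-f_i)}$, taken in decreasing order, are the singular values of the off-diagonal block of the Fermi projector.

In the infinite chain $s_i=1/(2\cosh(\varepsilon_i/2))$ with equally spaced levels $\varepsilon_i$ [22]. Hence $s_i\ge e^{-C_2i}$ for some constant $C_2$. The Fermi projector is approximated to within $e^{-\Omega(N)}$ by a polynomial of degree less than $N/4$ in the hopping matrix. The off-diagonal block of that polynomial at the central cut is the same in the finite and infinite chains. After increasing $C_2$, the bound on $s_i$ therefore holds in the finite chain for $i\le\ln N$.

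At most $Dw$ gates cross the central cut, each with operator Schmidt rank at most 4. Single-qubit measurements do not increase Schmidt rank. The output is thus a mixture of states of rank at most $4^{Dw}$, and its fidelity is at most the sum of the $4^{Dw}$ largest Schmidt weights of $\psi$.

Put $m=2Dw+1$. If $m>\ln N$ there is nothing to prove. Otherwise, the first $m$ tensor factors have $2^m>4^{Dw}$ eigenvalues, each at least

$$\prod_{i\le m}s_i^2\ge e^{-C_2m(m+1)}.$$

Including the remaining factors cannot increase the sum of the largest $4^{Dw}$ eigenvalues. The infidelity is therefore at least $e^{-C_2m(m+1)}$. Requiring this to be at most $1/N$ gives $Dw=\Omega(\sqrt{\log N})$. ∎
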